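\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\bbz{\mathbb{Z}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbf{\mathbb{F}_2}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}^\sigma_t}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fz{\mathfrak{z}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Map{\operatorname{Map}}
\newcommand\rk{\operatorname{rank}}

\begin{document}
\baselineskip=15pt

\title[Moduli of pseudo-real principal bundles]{Fundamental groups and
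components of moduli of pseudo-real principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a real curve of genus at least two, the semistable pseudo-real principal
$G$-bundles of a fixed topological type are known to have a connected moduli
space. We describe its fundamental group for every reductive $G$, apart from one
case in genus two, and compute the group explicitly when $G$ is semisimple and
simply connected. We also determine the components of the moduli space in genus
one and zero. Connectedness can fail in both genera.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Atiyah and Bott \cite{AB}, the topology of the moduli space of
semistable principal bundles on a compact Riemann surface has been studied by
comparing it with the space of all connections. In low degrees the outcome is
simple. For a semisimple structure group there is one component for each
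topological type, and each component is simply connected \cite{BMP}.

Less is known when the curve and the group carry real structures. Biswas, Huisman
and Hurtubise \cite{BHH} classified real and quaternionic vector bundles
topologically, and computed the first homotopy groups of the moduli spaces for
coprime rank and degree. The mod $2$ Betti numbers were found in \cite{LS,Ba}, and
the components of the real loci in arbitrary rank and degree in \cite{SS}. For a
general reductive group, the main theorem of Biswas, Garc\'{\i}a-Prada and
Hurtubise \cite{BGH} says that, in genus at least two, each topological type has a
connected moduli space. We strengthen this theorem in two ways. In the same range
we find the fundamental group, and outside that range we count the components.

Let $G$ be a connected complex reductive group with center $Z$, let $\sigma_G$ be
an antiholomorphic involution of $G$, and let $K$ be a $\sigma_G$-stable maximal
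compact subgroup. Let $X$ be a compact connected Riemann surface of genus $g$ with
an antiholomorphic involution $\sigma_X$, whose fixed circles are
$\gamma_1,\ldots,\gamma_r$, where $r\geq 0$. Fix $c\in Z^{\sigma_G}$.

\begin{definition}[\cite{BGH}]
A \emph{pseudo-real} structure on a holomorphic principal $G$-bundle $E$ over $X$
is an antiholomorphic lift $\sigma_E$ of $\sigma_X$ such that
$\sigma_E(pk)=\sigma_E(p)\sigma_G(k)$ and $\sigma_E^2(p)=pc$ for $p\in E$,
$k\in G$. Its \emph{topological type} $t$ is the smooth isomorphism class of
$(E,\sigma_E)$.
\end{definition}

A type $t$ is represented by a principal $K$-bundle $P$ with a lift of $\sigma_X$.
Write $\sigma$ for the involutions induced by this lift, and $\cK^\sigma$ for the
group of invariant gauge transformations of $P$. As in \cite[Section 5]{BGH}, the
moduli space $\cM$ of semistable bundles of type $t$ is the quotient by
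$\cK^\sigma$ of the space of invariant connections with constant central
curvature. Its points are the isomorphism classes of polystable pseudo-real
bundles of type $t$.

Choose points $p_i\in\gamma_i$, and let $K_i$ be the fixed subgroup of $\sigma$ in
$\Ad(P)_{p_i}\cong K$. It is a maximal compact subgroup of a real form of $G$,
which we call the real form \emph{along $\gamma_i$}. Put
$$
h\,=\,\sum_{i=1}^r\dim\big(Z(K_i)\cap[K,K]\big).
$$
A gauge transformation of finite order will be called \emph{balanced} if certain
Chern--Weil numbers of its centralizer vanish (Definition \ref{balanced}). For
vector bundles this means that all its eigenbundles have the same slope.

\begin{theorem}\label{thmA}
Let $g\geq 2$. If $g=2$, assume that $t$ has even degree in every
$\sigma_G$-stable simple factor ${\rm PGL}(2,\bbc)$ of $G/Z$. Then
$$
\pi_1(\cM)\,\cong\,\pi_0(\cK^\sigma)/N,
$$
where $N$ is generated by the classes of the balanced elements. This group is
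finitely generated and virtually abelian, and $b_1(\cM)=g\dim Z+h$.
\end{theorem}

If $G$ is semisimple and simply connected, the assumption in genus two holds
automatically, and $h$ counts the Hermitian simple factors of the real forms along
the circles.

\begin{theorem}\label{thmB}
Let $G$ be semisimple and simply connected, and let $g\geq2$. Then
$$
\pi_1(\cM)\,\cong\,\bbz^h\oplus(\bbz/2\bbz)^e,
$$
where $e$ is the number of $\sigma_G$-stable simple factors ${\rm SL}(n,\bbc)$,
$n\geq3$, whose real form along some circle is ${\rm SL}(n,\bbr)$.
\end{theorem}

We also show that, if $r>0$, the moduli spaces of real vector bundles whose rank
and degree are not coprime all have fundamental group $\bbz^g\oplus\bbz/2\bbz$. We
do not tabulate $N$ for the remaining reductive groups, and we do not treat the
case excluded in Theorem \ref{thmA}; for that case, with fixed determinant, see
\cite{BaHu}.

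To state the result in low genus, call a $\sigma_G$-stable simple factor
${\rm PGL}(n,\bbc)$ of $G/Z$ \emph{rigid} if the degree of $t$ in it is prime to
$n$. Call it \emph{exceptional} if, moreover, $n$ is even, $r>0$, and its real form
along every circle is ${\rm PGL}(n,\bbr)$. Let $J$ be the set of exceptional
factors, with sizes $n_j$, and let
$$
\varepsilon\,:\,\pi_1(G)\,\longrightarrow\,\bigoplus_{j\in J}\bbz/n_j\bbz
\,\longrightarrow\,\bbf^J
$$
be the natural map. Let $J_i$ be the set of $j\in J$ for which the holonomy along
$\gamma_i$ lies in the identity component of ${\rm PO}(n_j)$. We will see that
$J=J_1\sqcup J_2$ when $g=1$ and $r=2$. Let
$\varepsilon_i:\pi_0(K_i)\to\prod_{j\in J_i}\pi_0({\rm PO}(n_j))
=\bbf^{J_i}\subset\bbf^J$ be the natural map. Write $K_{sc}$ for the universal
cover of $[K,K]$.

\begin{theorem}\label{thmC}
The space $\cM$ is nonempty for every $t$ when $g\geq1$.
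\begin{enumerate}
\item Let $g=1$. If $r=0$, then $\cM$ is connected. Otherwise its components are
in bijection with $\bbf^J/R$, where
$$
R\,=\,\begin{cases}
\varepsilon(\pi_1(G)) & \text{if } r=1,\\
\varepsilon(\pi_1(G)^{\sigma_G})+\operatorname{image}(\varepsilon_1)
+\operatorname{image}(\varepsilon_2) & \text{if } r=2.
\end{cases}
$$
\item Let $g=0$. Then $\cM$ is nonempty if and only if $P/Z(K)$, with its
involution, is pulled back from a point. In that case $\cM$ is a point if $r=1$. If
$r=0$, it is a finite set, in bijection with the image of
$H^1(\bbz/2\bbz,K_{sc})\to H^1(\bbz/2\bbz,K)$, for the involution of $K$
determined by the bundle over the point.
\end{enumerate}
\end{theorem}

In particular, the connectedness theorem of \cite{BGH} extends to genus one when
$G/Z$ is simple, or $G$ is adjoint or simply connected. It does not extend to
${\rm SO}(2,2)$, on any curve of genus one with real points. Earlier results in
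genus one concern vector bundles \cite{BS} and the fixed loci of involutions on
moduli of Higgs bundles \cite{BCFG}. Components of spaces of flat connections on
nonorientable surfaces were studied in \cite{HL}.

The use of codimension estimates on the space of invariant connections follows
\cite{DU,BHH,BGH}. The passage to the quotient is a version of Armstrong's theorem
\cite{Ar}, which says that one divides by the elements having fixed points; the
complex case in \cite{BMP} rests on the same principle. The main work here is to
identify those elements, and to deal with the strata of codimension one that
appear in genus one.

\section{Invariant gauge transformations}

\subsection{Notation}

Write $c=c_0\exp(v)$, with $c_0\in Z\cap K$ and
$v\in\sqrt{-1}\operatorname{Lie}(Z\cap K)$; both are fixed by $\sigma_G$.
Replacing $\sigma_E$ by $\sigma_E\cdot\exp(-v/2)$, we may assume $c\in K$. Then
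$\sigma_E$ induces an involution of $E/K$. The fiberwise geodesic midpoint of a
section of $E/K$ and its image gives the invariant reduction $P$. As $c$ is
central, the induced maps $\sigma$ on $\Ad(P)$, on $P/Z(K)$ and on connections are
involutions.

Let $\fz$ be the Lie algebra of $Z(K)$, let $\widetilde K=K_{sc}\times\fz$ be the
universal cover of $K$, and let $\Lambda=\pi_1(K)\subset\widetilde K$. We write
$\Lambda$ additively when it occurs alone. Let $\cK$ and $\cK_{sc}$ be the groups of
sections of $\Ad(P)$ and of $P\times_KK_{sc}$, where $K$ acts by conjugation. We
use connections of class $L^2_1$ and gauge transformations of class $L^2_2$. By
equivariant smoothing, homotopy questions about invariant sections can be settled
with continuous sections.

Recall that $\widetilde K$ is $2$-connected, and that an automorphism of a compact
simply connected Lie group has a connected fixed subgroup
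\cite[Chapter 9, \S5.3]{Bo}. So the fixed subgroups of $\sigma$ in the fibers
$K_{sc}$ and $\widetilde K$ over $p_i$ are connected.

\begin{lemma}\label{extend}
Let $F\to X$ be a $\sigma$-equivariant fiber bundle with simply connected fibers.
Every invariant section over $\bigcup_i\gamma_i$ extends to an invariant section
over $X$. If the fibers are $2$-connected, the extension is unique up to invariant
homotopy.
\end{lemma}

\begin{proof}
The surface $X$ is obtained from $\bigcup_i\gamma_i$ by attaching pairs of cells of
dimension at most two, the cells of each pair being interchanged by $\sigma_X$.
Extend the section, or the homotopy, over one cell of each pair, and then apply
$\sigma$.
\end{proof}

\subsection{The cocycle of a gauge transformation}

Let $\Gamma$ be the group of all lifts of ${\rm id}_X$ and $\sigma_X$ to the
universal cover $\widetilde X$. It is obtained from $\pi_1(X/\sigma_X)$ by adjoining
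reflections $x_1,\ldots,x_r$, subject to
\begin{equation}\label{relations}
x_i^2=1,\qquad x_ia_i=a_ix_i,
\end{equation}
where $a_i$ is the $i$-th boundary loop \cite[Section 5.1]{BHH}. The reflection
$x_i$ fixes a point over $p_i$. The group $\Gamma$ acts on $\Lambda$ through
$\sigma$, and it acts on the pullback of $P\times_K\widetilde K$ to $\widetilde X$.

Any $s\in\cK^\sigma$ lifts to a section $\widetilde s$ of this pullback, and
$\gamma\widetilde s=\widetilde s\,u(\gamma)$ for a cocycle
$u:\Gamma\to\Lambda$. We call $u$ a \emph{cocycle of $s$}. Its class in
$H^1(\Gamma,\Lambda)$ depends only on $s$, and is additive in $s$. Using the
involution on the fiber over $p_i$, put
$$
\Lambda_i\,=\,\Lambda\cap\{k^{-1}\sigma(k)\mid k\in\widetilde K\}.
$$
Since $\widetilde K^\sigma$ is connected, $k\mapsto k^{-1}\sigma(k)$ induces an
isomorphism
\begin{equation}\label{pi0}
\pi_0(K_i)\,\cong\,\Lambda_i/(\sigma-1)\Lambda.
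\end{equation}

\begin{lemma}\label{cocycle}
A cocycle $u$ is a cocycle of some $s\in\cK^\sigma$ if and only if
$u(x_i)\in\Lambda_i$ for all $i$. The evaluation map
$\cK^\sigma\to\prod_i\pi_0(K_i)$ is surjective.
\end{lemma}

\begin{proof}
The sections $\widetilde s$ with cocycle $u$ are the invariant sections for the
twisted action $k\mapsto\gamma(k)u(\gamma)^{-1}$. Dividing by $\pi_1(X)$ gives a
$\sigma$-equivariant bundle over $X$ with fiber $\widetilde K$. It has a fixed point
over $p_i$ exactly when $u(x_i)\in\Lambda_i$. In that case its fixed locus over
$\gamma_i$ is a fiber bundle whose fiber is a coset of the connected group
$\widetilde K^\sigma$, so it has a section. Now apply Lemma \ref{extend}.

For the second assertion, take any $\lambda_i\in\Lambda_i$. As
$\sigma\lambda_i=-\lambda_i$, the relations \eqref{relations} allow a cocycle with
$u(x_i)=\lambda_i$ which vanishes on $\pi_1(X/\sigma_X)$. We conclude by
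\eqref{pi0}.
\end{proof}

\subsection{Components of the gauge group}

Let $K_{sc,i}$ be the fixed subgroup of $\sigma$ in the fiber $K_{sc}$ over $p_i$.
The holonomy of an invariant connection along $\gamma_i$ is an element
$w_i\in K_i$, and it acts on $K_{sc,i}$ by conjugation.

\begin{lemma}\label{sc}
The group $\pi_0(\cK_{sc}^\sigma)$ is the direct sum over $i$ of the groups of
$w_i$-coinvariants of $\pi_1(K_{sc,i})$. If $K=K_{sc}$, then
$\pi_0(\cK^\sigma)=\bigoplus_i\pi_1(K_i)$.
\end{lemma}

\begin{proof}
By Lemma \ref{extend}, restriction to the circles is bijective on components. Over
$\gamma_i$, the invariant sections are the sections of a bundle of connected groups
$K_{sc,i}$ with monodromy $w_i$, and their homotopy classes form the group of
coinvariants. If $K=K_{sc}$, then $K_i$ is connected, so $w_i$ acts trivially.
\end{proof}

\begin{proposition}\label{rank}
The group $\pi_0(\cK^\sigma)$ is finitely generated and virtually abelian, and
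$\Hom(\pi_0(\cK^\sigma),\bbr)$ has dimension $g\dim Z+h$.
\end{proposition}

\begin{proof}
Let $S$ be the identity component of $Z(K)$. The map $K_{sc}\times S\to K$ is a
covering with finite central kernel $F$. Hence
$\cK_{sc}^\sigma\times\Map(X,S)^\sigma\to\cK^\sigma$ is a finite covering of an open
normal subgroup, the quotient by which embeds in the finite group
$H^1(\Gamma,F)$. So the finitely generated abelian group
$$
B\,=\,\pi_0(\cK_{sc}^\sigma)\oplus\pi_0(\Map(X,S)^\sigma)
$$
maps with finite kernel onto a normal subgroup of finite index in
$\pi_0(\cK^\sigma)$. It follows that $\Hom(\pi_0(\cK^\sigma),\bbr)$ is the space of
$\cK^\sigma$-invariants in $\Hom(B,\bbr)$.

The second summand of $B$ is fixed by $\cK^\sigma$. Its rank is
$\dim H^1(X,\fz)^\sigma=g\dim Z$, because both eigenspaces of $\sigma_X$ on
$H^1(X,\bbr)$ have dimension $g$. On the $i$-th summand in Lemma \ref{sc}, the group
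$\cK^\sigma$ acts through $\pi_0(K_i)$, onto which it surjects. So this summand
contributes the $K_i$-invariants in $\Hom(\pi_1(K_{sc,i}),\bbr)$. The latter space
is dual to the center of $\operatorname{Lie}(K_{sc,i})$, and the invariants have
dimension $\dim(Z(K_i)\cap[K,K])$.
\end{proof}

\section{Gauge theory}

\subsection{The semistable stratum}

Fix an invariant metric on $X$. Let $\cA$ be the affine space of connections on
$P$, let $\cA_{ss}$ be the open set of those defining a semistable holomorphic
bundle $E$, and let $\cA_{min}$ be the set of those with constant central
curvature. Thus $\cM=\cA_{min}^\sigma/\cK^\sigma$. We use three standard results.

\begin{enumerate}
\item[(a)] The complement of $\cA_{ss}$ is a countable union of locally closed
submanifolds, the Harder--Narasimhan strata \cite[Sections 10 and 14]{AB},
\cite{Da}. At a point of such a stratum, let $\fp\subset\ad(E)$ be the canonical
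bundle of parabolic subalgebras, and $\fn$ its nilradical. The normal space is
$H^1(X,\ad(E)/\fp)$, and $\ad(E)/\fp\cong\fn^*$. The bundle $\fn$ is filtered by
semistable bundles of positive degree, one for each irreducible constituent of the
nilradical under the Levi subgroup.

\item[(b)] The Yang--Mills flow is a $\cK$-equivariant deformation retraction of
$\cA_{ss}$ onto $\cA_{min}$ \cite{Da,Ra}. (For general $K$ one applies these
references to the adjoint bundle; the central part of the flow is linear.) By
uniqueness, the flow commutes with $\sigma$.

\item[(c)] The action of $\cK^\sigma$ on $\cA^\sigma$ is proper, its stabilizers are
compact Lie groups, and each orbit has a neighborhood
$\cK^\sigma\times_{\rm Stab}D$, where $D$ is a ball on which the stabilizer acts
linearly. This is the slice theorem \cite[Section 4.2]{DK}, applied to invariant
forms.
\end{enumerate}

Let $s\in\cK^\sigma$ have finite order. Then $\sigma$ and $s$ generate a finite group
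of affine maps of $\cA$, with nonempty fixed space $\cA^{\sigma,s}$. A stratum meets
$\cA^{\sigma,s}$ in a submanifold, whose normal space is the invariant part of the
one in (a). Since $\sigma$ is antilinear, Riemann--Roch gives its real codimension
as
\begin{equation}\label{codim}
\deg\fn^s+(g-1)\rk\fn^s.
\end{equation}
Here $\fn^s$ is a direct summand of $\fn$, so it has positive degree unless it is
zero.

\begin{lemma}\label{generic}
Let $U$ be the complement, in a separable affine Hilbert space, of a countable union
of submanifolds of finite codimension at least $d\geq1$. Then $U$ is dense. If $U$
is open, it is $(d-2)$-connected.
\end{lemma}

\begin{proof}
Let $f$ be a smooth map from a disk of dimension less than $d$, and let $Y$ be one of
the submanifolds. The map $(x,y)\mapsto y-f(x)$, with $y\in Y$, is Fredholm of
negative index, so its image is meager by the Sard--Smale theorem. Hence arbitrarily
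small translates of $f$ lie in $U$. If $U$ is open and the boundary sphere was
mapped into $U$, a small translation does not change its homotopy class.
\end{proof}

The next lemma reflects the special role of type $A$ on elliptic curves; compare
\cite{FM}.

\begin{lemma}\label{degreeone}
If $\deg\fn=1$ at an invariant connection, then $\fn$ lies in the summand of
$\ad(E)$ belonging to a rigid factor.
\end{lemma}

\begin{proof}
By (a), the nilradical is irreducible under the Levi subgroup. So the parabolic
subgroup is obtained by omitting one simple root $\alpha$ of one simple factor, of
rank $\ell$ say. This factor is $\sigma_G$-stable, since $\fp$ is canonical. The sum
of the roots in the nilradical is $m\omega$, where $\omega$ is the fundamental weight
of $\alpha$ and
$$
m\,=\,2-\sum_\beta\langle\beta,\alpha^\vee\rangle,
$$
the sum being over the positive roots of the Levi subgroup. All the numbers
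$\langle\beta,\alpha^\vee\rangle$ are nonpositive. For each of the $\ell-1$ other
simple roots $\alpha'$, add the simple roots along the path from $\alpha'$ to
$\alpha$ in the Dynkin diagram, leaving out $\alpha$. This gives a $\beta$ with
$\langle\beta,\alpha^\vee\rangle<0$. Thus $m\geq\ell+1$.

Topologically, the Levi bundle reduces to a maximal torus. Let $\lambda$ be the
coweight giving the degree of such a reduction. Then
$m\langle\omega,\lambda\rangle=\deg\fn=1$, so the order of $\lambda$ modulo the
coroot lattice is a multiple of $m$. The fundamental group of an adjoint simple group
of rank $\ell$ has order at most $\ell+1$, with equality only in type $A_\ell$. So the
factor has type $A_\ell$, and $\lambda$ generates its fundamental group.
\end{proof}

\begin{proposition}\label{connectivity}
If $g\geq1$, then $\cA_{ss}^\sigma$ and $\cA_{min}^\sigma$ are nonempty. They are
connected if $g\geq2$, or if $g=1$ and there is no rigid factor. They are simply
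connected under the hypotheses of Theorem \ref{thmA}.
\end{proposition}

\begin{proof}
Apply (b), Lemma \ref{generic}, and \eqref{codim} with $s=1$. The codimension is at
least $g$. It equals one for $g=1$ only if $\deg\fn=1$, and it equals two for $g=2$
only if $\deg\fn=\rk\fn=1$. By Lemma \ref{degreeone}, the first case requires a rigid
factor, and the second a rigid factor ${\rm PGL}(2,\bbc)$.
\end{proof}

\subsection{Automorphisms of semistable bundles}

If $s\in\cK^\sigma$ has finite order, its conjugacy class is constant along $X$. So
$P$ has local trivializations in which $s$ is constant. Let $\fz_s$ be the bundle of
centers of the centralizers of $s$ in $P\times_K[\mathfrak k,\mathfrak k]$, where
$\mathfrak k=\operatorname{Lie}(K)$. In these trivializations, any
$A\in\cA^{\sigma,s}$ takes values in the centralizer of $s$. It therefore induces a
flat connection on $\fz_s$ which does not depend on $A$.

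\begin{definition}\label{balanced}
An element $s\in\cK^\sigma$ of finite order is \emph{balanced} if
$\int_X\langle F_A,\xi\rangle=0$ for every flat section $\xi$ of $\fz_s$. Here
$A\in\cA^{\sigma,s}$, and the pairing is the Killing form.
\end{definition}

By Stokes' theorem the integrals do not depend on $A$, so the condition is
topological. It holds trivially if the centralizer of $s$ is semisimple.

\begin{proposition}\label{fixed}
Let $g\geq1$. An element $s\in\cK^\sigma$ of finite order fixes a point of
$\cA_{ss}^\sigma$ if and only if it is balanced.
\end{proposition}

\begin{proof}
If $s$ fixes a point of $\cA_{ss}^\sigma$, then by (b) it fixes a connection with
central curvature, and so it is balanced.

Conversely, let $s$ be balanced. By Lemma \ref{generic}, some $A\in\cA^{\sigma,s}$
avoids all the submanifolds for which \eqref{codim} is positive. Suppose that $A$ is
not semistable. Then $\fn^s=0$, so $\ad(E)^s\subset\fp$. In a trivialization where $s$
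is constant, the fibers of $\fp$ thus contain a fixed Cartan subalgebra. Only finitely
many parabolic subalgebras do so. Hence $\fp$ is constant in this trivialization, and
$A$ preserves $\fp$ and $\fn$.

Let $\xi$ be the section of the center of $\fp\cap\ad(P)$ which is Killing dual to the
character $\eta\mapsto\sqrt{-1}\operatorname{trace}(\ad\eta|_{\fn})$. It is fixed by
$s$, commutes with $\ad(P)^s$, and is constant in our trivializations. So it is a flat
section of $\fz_s$, and
$$
2\pi\deg\fn\,=\,\int_X\langle F_A,\xi\rangle\,=\,0.
$$
This contradicts (a).
\end{proof}

\section{The fundamental group}

\subsection{Reductive groups}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (b), $\cM$ is a deformation retract of $\cA_{ss}^\sigma/\cK^\sigma$. Let
$\mathcal N\subset\cK^\sigma$ be generated by the identity component and the
stabilizers of the points of $\cA_{ss}^\sigma$. It is an open normal subgroup. By (c),
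$$
\cA_{ss}^\sigma/\mathcal N\,\longrightarrow\,\cA_{ss}^\sigma/\cK^\sigma
$$
is a covering of locally contractible spaces, with group $\cK^\sigma/\mathcal N$.

Take any covering of $\cA_{ss}^\sigma/\mathcal N$. By Proposition \ref{connectivity},
its pullback to $\cA_{ss}^\sigma$ is a product $\cA_{ss}^\sigma\times F$, and
$\mathcal N$ acts on the discrete set $F$. The identity component acts trivially. So
does the stabilizer of a point, since it acts trivially on the fiber of the pullback
over that point. The covering is therefore trivial. Hence
$\cA_{ss}^\sigma/\mathcal N$ is simply connected, and
$\pi_1(\cM)\cong\cK^\sigma/\mathcal N$.

Every component of a compact Lie group contains an element of finite order. So
Proposition \ref{fixed} identifies the image of $\mathcal N$ in $\pi_0(\cK^\sigma)$
with $N$. As $N$ is generated by torsion elements, the remaining assertions follow
from Proposition \ref{rank}.
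\end{proof}

\subsection{Real vector bundles}\label{vector}

Let $r>0$, and let $V$ be a real Hermitian vector bundle of rank $n\geq2$, meaning that
it carries an antiunitary involution lifting $\sigma_X$. Write $w_i(V)\in\bbf$ for the
first Stiefel--Whitney number of $V^\sigma$ over $\gamma_i$. By
\cite[Section 4.1]{BHH}, real bundles of a given positive rank are classified
topologically by the degree and the $w_i$, subject only to
\begin{equation}\label{parity}
\deg V\,\equiv\,\sum\nolimits_iw_i(V)\pmod2.
\end{equation}

For an invariant unitary automorphism $s$ of $V$, let $v_i(s)\in\bbf$ be the second
Stiefel--Whitney number of the mapping torus of $s$ on $V^\sigma|_{\gamma_i}$, which is
a bundle over $\gamma_i\times S^1$. The cobordism given by a pair of pants shows that
$v_i$ is a homomorphism. It is nonzero on the generator of $\pi_1({\rm SO}(n))$ in the
$i$-th summand of Lemma \ref{sc}, and zero on the other summands. So
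$v=(v_1,\ldots,v_r)$ identifies
$\pi_0(\cK^\sigma_{sc})/2\pi_0(\cK^\sigma_{sc})$ with $\bbf^r$. For $n\geq3$ we have
$2\pi_0(\cK^\sigma_{sc})=0$.

For a real subbundle $V_1$ of rank $k$, let $\iota(V_1)$ act as $-1$ on $V_1$ and as $1$
on $V_1^\perp$. Its mapping torus is $(V_1^\sigma\otimes L)\oplus(V_1^\perp)^\sigma$,
where $L$ is the M\"obius bundle on $S^1$. The Whitney formula gives
\begin{equation}\label{whitney}
v_i(\iota(V_1))\,=\,w_i(V_1)+k\,w_i(V).
\end{equation}

An automorphism of finite order is balanced exactly when all its eigenbundles have the
slope of $V$. The involution interchanges the eigenbundles for $\lambda$ and
$\overline\lambda$. So we can move all nonreal eigenvalues to $1$ without changing the
determinant. Thus, for ${\rm U}(n)$, the group $N$ is generated by the $\iota(V_1)$ with
$V_1$ of the same slope as $V$. For ${\rm SU}(n)$, it is generated by those for which
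$V_1$ also has even rank.

\subsection{Simply connected groups}

The first assertions of the next lemma are classical, as is the role of long roots in
the fundamental groups of real forms; see \cite{Ad}. What we need is the particular loop
in the last assertion.

\begin{lemma}\label{lie}
Let $K$ be simple and simply connected, and let $K'$ be the fixed group of an
automorphism $\theta$ with $\theta^2=1$. Let $C\subset K$ be the conjugacy class of the
elements $\alpha^\vee(-1)$, with $\alpha$ a long root. If $K'$ is not semisimple, its
center has dimension one and $\pi_1(K')=\bbz$. If $K'$ is semisimple, $\pi_1(K')$ has
order at most two. The set $C\cap K'$ is nonempty, and if $\pi_1(K')=\bbz/2\bbz$, it
contains a loop representing the generator.
\end{lemma}

\begin{proof}
We use the following facts on symmetric spaces \cite[Chapters VIII and X]{He}. If $K'$
is not semisimple, it is the centralizer of a circle and its center has dimension one.
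If $K'$ is semisimple and $\theta\neq1$, the $(-1)$-eigenspace $\mathfrak m$ of $\theta$
in $\operatorname{Lie}(G)$ is an irreducible complex representation of $K'$. A maximal
torus $S$ of $K'$ lies in a unique maximal torus $T$ of $K$, and $\theta$ preserves a
system of positive roots for $T$.

In particular $\theta$ fixes the highest root, so $C$ meets $S$. If $K'$ is not
semisimple, $\pi_1(K')$ is the quotient of the coroot lattice by all but one element of a
basis of simple coroots, so it is $\bbz$.

Let $K'$ be semisimple. We claim that $\pi_1(K')$ is generated by the loops $\alpha^\vee$
with $\alpha$ long and $\theta\alpha=\alpha$. If $S=T$, this holds because the coroots of
the long roots generate the coroot lattice. Otherwise $\theta$ permutes the simple roots
nontrivially, so all roots are long. Then $\pi_1(S)$ is generated by the fixed simple
coroots and the sums $\alpha^\vee+\theta\alpha^\vee$ with $\alpha\neq\theta\alpha$
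simple. If $\alpha+\theta\alpha$ is a root, this sum is its coroot. If not, the sum
factors through the diagonal ${\rm SU}(2)$ in the product of the root subgroups of
$\alpha$ and $\theta\alpha$, and so is trivial in $\pi_1(K')$. This proves the claim.

We may also discard those $\alpha$ whose root space is fixed by $\theta$, since their root
subgroups ${\rm SU}(2)$ lie in $K'$. The remaining $\alpha$ are weights of $\mathfrak m$.
They have maximal length, because every nonzero weight of $\mathfrak m$ is the restriction
of a root to $S$. By irreducibility they are all conjugate under the Weyl group of $K'$,
which acts trivially on $\pi_1(K')$. As $-\alpha$ is among them whenever $\alpha$ is,
$\pi_1(K')$ is generated by one class $\alpha^\vee=-\alpha^\vee$.

Finally, take a path $k(\tau)$ in $K'$ from $1$ to an element normalizing $S$ and sending
$\alpha$ to $-\alpha$. Then $k(\tau)\alpha^\vee(-1)k(\tau)^{-1}$ is a loop in $C\cap K'$.
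In the universal cover of $K'$ it lifts to a path from $\exp(\pi\sqrt{-1}\alpha^\vee)$ to
$\exp(-\pi\sqrt{-1}\alpha^\vee)$. So it represents $-\alpha^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Everything is a product over the $\sigma_G$-orbits of simple factors. For two interchanged
factors, each $K_i$ is simply connected, so $\cK^\sigma$ is connected by Lemma \ref{sc}.
We may therefore assume that $G$ is simple. By Lemmas \ref{sc} and \ref{lie},
$$
\pi_0(\cK^\sigma)\,=\,\bigoplus\nolimits_i\pi_1(K_i)\,\cong\,\bbz^h\oplus\bbf^m
$$
for some $m$. Being generated by torsion elements, $N$ lies in $\bbf^m$.

Suppose first that $K$ is not ${\rm SU}(n)$ with $n\geq3$. For the highest root $\beta$,
the centralizer of $\beta^\vee(-1)$ has among its roots $\beta$ and all the simple roots
orthogonal to $\beta$. Exactly one simple root is not orthogonal to $\beta$, so this
centralizer is semisimple. It is also connected, so $C$ is simply connected.

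Fix $i$ with $\pi_1(K_i)=\bbz/2\bbz$. Since the groups $K_1,\ldots,K_r$ are connected, the
bundles $\Ad(P)^\sigma$ over the circles are trivial. Lemma \ref{lie} gives an invariant
section of $P\times_KC\subset\Ad(P)$ over the circles which is a noncontractible loop on
$\gamma_i$ and is constant on the others. By Lemma \ref{extend} it extends to $X$. The
result is an element of $\cK^\sigma$ of order two, representing the generator of
$\pi_1(K_i)$. Its centralizer is semisimple, so it is balanced. Hence $N=\bbf^m$.

Now let $K={\rm SU}(n)$, $n\geq3$. Each $K_i$ is conjugate to ${\rm SU}(n)$,
${\rm S}({\rm U}(p)\times{\rm U}(q))$, ${\rm Sp}(n/2)$ or ${\rm SO}(n)$. Only the last has
torsion in its fundamental group, so assume that it occurs. Then $\sigma_G|_K$ is
conjugation by an antiunitary operator, and $V=P\times_K\bbc^n$ acquires an antiunitary
lift of $\sigma_X$. The square of this lift is a constant sign, which is $+1$ because
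${\rm SO}(n)$ occurs. So $V$ is a real bundle, every $K_i$ is ${\rm SO}(n)$, and $v$
identifies $\pi_0(\cK^\sigma)$ with $\bbf^r$.

By \eqref{whitney}, $N$ is generated by the vectors $(w_i(V_1))_i$, for real subbundles
$V_1$ of even rank and degree zero. These vectors have coordinate sum zero by
\eqref{parity}. Conversely, the topological classification shows that each vector with sum
zero comes from a splitting $V=V_1\oplus V_2$ with $V_1$ of rank two and degree zero. Thus
$\bbf^r/N=\bbz/2\bbz$.
\end{proof}

\subsection{Examples}

\begin{corollary}
Let $g\geq2$ and $r>0$, and let $t$ be the type of a real vector bundle $V$ whose rank $n$
and degree $d$ are not coprime. Then $\pi_1(\cM)\cong\bbz^g\oplus\bbz/2\bbz$.
\end{corollary}

\begin{proof}
Theorem \ref{thmA} applies. An invariant map $X\to{\rm U}(1)$ is determined up to invariant
homotopy by an arbitrary anti-invariant class in $H^1(X,\bbz)$ and by its sign at $p_1$. So
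the determinant and $v$ give a homomorphism
$$
\pi_0(\cK^\sigma)\,\longrightarrow\,\bbz^g\oplus\bbf\oplus\bbf^r.
$$
Since $V$ has a real line subbundle, the determinant map on gauge groups is split. By
Section \ref{vector}, our homomorphism is therefore onto, and its kernel is the image of
$2\pi_0(\cK_{sc}^\sigma)$. This kernel is zero for $n\geq3$. For $n=2$ it lies in the normal
subgroup $N$, because a balanced reflection $\iota(V_1)$ exists and acts on
$\pi_0(\cK_{sc}^\sigma)$ by inversion.

Write $(n,d)=m(n_0,d_0)$ with $m=\gcd(n,d)$. The real subbundles of the same slope as $V$
have rank $kn_0$ and degree $kd_0$. For $0<k<m$, all values of the $w_i$ allowed by
\eqref{parity} occur. By \eqref{whitney}, the image of $N$ is thus the subgroup of
$\bbf\oplus\bbf^r$ consisting of the $(y,v)$ for which $(y,\sum v_i)$ is a multiple of
$(n_0,\,d_0+n_0d)$. This vector is nonzero modulo two, so the subgroup has index two.
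\end{proof}

{\it Example: ${\rm SL}(2,\bbr)$ in genus one.} The bound $g\geq2$ in Theorem \ref{thmB}
is needed. Take $g=1$, $r=2$, and the trivial real bundle. A flat invariant connection is
described by two points $y_1,y_2\in{\rm SU}(2)/{\rm SO}(2)=S^2$, which are the real
structures along the circles, and a holonomy $a\in{\rm SU}(2)$ fixing both. Modulo
${\rm SU}(2)$, the loci $y_2=\pm y_1$ are two circles, and the loci $a=\pm1$ are two arcs
joining them. So $\pi_1(\cM)$ is free of rank three, whereas $h=2$.

\section{Components in genus one and zero}

Nonemptiness for $g\geq1$ was shown in Proposition \ref{connectivity}. We now prove the rest
of Theorem \ref{thmC}.

\subsection{Rigid factors in genus one}

Let $g=1$. Write $K/Z(K)=\prod_jH_j$, where each $H_j$ is the product of a
$\sigma_G$-orbit of simple factors, and let $P_j$ be the associated $H_j$-bundle. We attach
the index $j$ to the spaces and groups defined by $P_j$. A connection on $P$ amounts to
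connections on $P/[K,K]$ and on the $P_j$. The invariant connections of constant curvature on
$P/[K,K]$ form a nonempty affine space, and $\cK_{sc}^\sigma=\prod_j\cK^\sigma_{sc,j}$. Hence
\begin{equation}\label{product}
\pi_0(\cM)\,=\,\Big(\prod\nolimits_j\pi_0(Y_j)\Big)\Big/\cK^\sigma,
\qquad Y_j\,=\,\cA^\sigma_{min,j}/\cK^\sigma_{sc,j}.
\end{equation}
By Proposition \ref{connectivity}, $Y_j$ is nonempty, and it is connected unless $H_j$ is
rigid.

\begin{lemma}\label{rigid}
For a rigid factor $H_j={\rm PU}(n)$, the space $Y_j$ has two points if the factor is
exceptional, and one point otherwise.
\end{lemma}

\begin{proof}
The holonomy of a flat connection on $P_j$ lifts to a pair of unitary matrices whose
commutator is a prescribed primitive $n$-th root of unity. Such a pair is irreducible, and is
unique up to conjugation and scalars. Its image in ${\rm PU}(n)$ is isomorphic to
$\pi_1(X)/n\pi_1(X)$ and is its own centralizer. So $\cK_j$ is transitive on $\cA_{min,j}$,
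with this finite group as stabilizer. The quotient of $\cK_j$ by the image of $\cK_{sc,j}$
embeds in $H^1(X,\mu_n)$, and the commutator pairing maps the stabilizer isomorphically onto
$H^1(X,\mu_n)$. It follows that $\cK_{sc,j}$ is already transitive, with stabilizer $\mu_n$.

Since $\sigma_X$ reverses orientation, $\sigma_G$ sends the degree to its negative. As the
degree generates $\pi_1(H_j)=\mu_n$, the involution inverts $\mu_n$. So it acts on
${\rm SU}(n)$ through an antiunitary operator, and the real form along each circle is split or
quaternionic.

Fix $A\in\cA_{min,j}^\sigma$. For $f\in\cK_{sc,j}$, the connection $fA$ is invariant exactly
when $z=f^{-1}\sigma(f)$ lies in $\mu_n$. Sending $fA$ to $z$ gives an injection
$Y_j\to\mu_n/\mu_n^2$. This settles the case of odd $n$, so let $n$ be even.

We must then have $r>0$. Otherwise the degree of $P_j$ would be the pullback of the obstruction
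to a section of $P_j/\sigma\to X/\sigma_X$. It would be even, since
$H^2(X/\sigma_X,\bbf)\to H^2(X,\bbf)$ is zero.

Let $u_z$ be the cocycle equal to $z$ outside $\pi_1(X)$ and trivial on $\pi_1(X)$. By Lemma
\ref{cocycle} applied to $u_z$, an element $z$ occurs if and only if it lies in the group
$\Lambda_i$ of $P_j$ for every $i$. In the split case the fixed group ${\rm PO}(n)$ has two
components, so $\Lambda_i=\mu_n$ by \eqref{pi0}. In the quaternionic case the fixed group
${\rm PSp}(n/2)$ is connected, so $\Lambda_i=\mu_n^2$. Finally, the finite space $Y_j$ is
discrete, being Hausdorff by (c).
\end{proof}

This proves connectedness for $r=0$. For $r>0$, the presentation \eqref{relations} takes the
following form.
\begin{itemize}
\item If $r=1$, then $\Gamma=\langle x_1,\delta\mid x_1^2,\,[x_1,\delta^2]\rangle$, where
$\delta$ reverses orientation. The lattice $\pi_1(X)$ has the basis $x_1\delta,\ \delta x_1$,
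whose elements are interchanged by $\sigma$.
\item If $r=2$, then $\Gamma=\langle x_1,x_2,a\mid x_i^2,\,[x_i,a]\rangle$. The lattice
$\pi_1(X)$ has the basis $a$, $b=x_1x_2$, and $\sigma$ fixes $a$ and inverts $b$.
\end{itemize}
For $j\in J$, let $\chi_j:\cK_j^\sigma\to\bbf$ describe the action on the two points of $Y_j$.
We identify $\mu_n$ with $\bbz/n\bbz$.

\begin{lemma}\label{character}
Let $j\in J$, and let $u$ be a cocycle of $s\in\cK_j^\sigma$. If $r=1$, then
$\chi_j(s)=u(\delta)$ modulo two. If $r=2$, then $j$ lies in exactly one $J_i$, and for that $i$
we have $\chi_j(s)=u(x_i)+u(a)$ modulo two.
\end{lemma}

\begin{proof}
The proposed expressions vanish on coboundaries, so they are homomorphisms in $s$. With $A$ as
above, we have $sA=fA$ for some $f\in\cK_{sc,j}$ with $f^{-1}\sigma(f)=z\in\mu_n$. The image of
$f$ in $\cK_j$ is invariant and has cocycle $u_z$, so both sides take the value $z$ modulo two
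on it. It remains to show that the proposed expressions vanish when $s$ fixes $A$.

The parallel sections over $\widetilde X$ of the bundle $P_j\times_{H_j}{\rm SU}(n)$ form a copy
of ${\rm SU}(n)$. An element $\gamma\in\Gamma$ acts on it by conjugation with an operator
$U_\gamma$, defined up to a scalar, which is unitary on $\pi_1(X)$ and antiunitary otherwise. The
stabilizer of $A$ in $\cK_j^\sigma$ is $(\pi_1(X)/n\pi_1(X))^\sigma$. The cocycle of an element
with lift $\widetilde s\in{\rm SU}(n)$ is
$u(\gamma)=\widetilde s^{\,-1}U_\gamma\widetilde sU_\gamma^{-1}$.

If $r=1$, the stabilizer is generated by $\delta^2$. Its lift $U_\delta^2$ has determinant one and
commutes with $U_\delta$, so $u(\delta)=0$.

If $r=2$, the stabilizer is generated by $a$ and $b^{n/2}$. By \eqref{pi0}, the parity of $u(x_i)$
records the component of $s(p_i)$ in ${\rm PO}(n)$. For $s=a$ we have $u(a)=0$, and $u(x_i)$ is even
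exactly when $j\in J_i$. Moreover $u(x_1)-u(x_2)=u(b)$ generates $\bbz/n\bbz$. So $j$ lies in exactly
one $J_i$, and our expression vanishes.

For $s=b^{n/2}$, take $U_b=U_{x_1}U_{x_2}$. Both real forms are split, so $U_{x_i}^2=1$. The operator
$U_b^n$ is a scalar, and after rescaling $U_{x_2}$ we may assume that it is $1$. Then $U_b^{n/2}$ is an
involution which commutes with both $U_{x_i}$ and anticommutes with $U_a$. The second property gives
$u(a)=n/2$. It also shows that the involution has trace zero, hence determinant $(-1)^{n/2}$ as an
element of either group ${\rm O}(n)$. So $u(x_i)\equiv n/2$, and $u(x_i)+u(a)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
By \eqref{product} and Lemma \ref{rigid}, $\pi_0(\cM)$ is a torsor under the cokernel of
$(\chi_j)_{j\in J}:\cK^\sigma\to\bbf^J$. The presentations of $\Gamma$ and Lemma \ref{cocycle} tell us
which cocycles come from $\cK^\sigma$. For $r=1$, the values $u(x_1)\in\Lambda_1$ and
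$u(\delta)\in\Lambda$ are arbitrary. For $r=2$, the values $u(x_1)\in\Lambda_1$, $u(x_2)\in\Lambda_2$ and
$u(a)\in\Lambda^\sigma$ are arbitrary. By Lemma \ref{character} and \eqref{pi0}, the image is $R$.
\end{proof}

\begin{corollary}
In genus one, $\cM$ is connected for every $t$ if $G/Z$ is simple, or $G$ is adjoint, or $\pi_1(G)$ is
finite of odd order.
\end{corollary}

\begin{proof}
In the last case $J$ is empty. The adjoint case reduces to the first by taking products. Let $G/Z$ be
simple and exceptional. The degree $d\in\Lambda$ satisfies $\sigma d=-d$ and $\varepsilon(d)\neq0$, which
settles $r=1$. Its components in ${\rm SU}(n)$ and in $\fz$ both have the form $k^{-1}\sigma(k)$ along
every circle. So $d\in\Lambda_i$ for all $i$, which settles $r=2$.
\end{proof}

{\it Example: ${\rm SO}(2,2)$.} Let $g=1$ and $r>0$, and let $W$ be a stable real vector bundle of rank
two and degree one. The quadratic form $\det$ on $\operatorname{End}(W)$ defines a real
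${\rm SO}(4,\bbc)$-bundle for the split real form. Both factors of $G/Z$ give the bundle $\mathbb P(W)$,
so both are exceptional, and for $r=2$ they lie in the same $J_i$. As $\pi_1(G)=\bbz/2\bbz$, the group $R$
is the diagonal of $\bbf^2$. Hence $\cM$ consists of two points.

They are $(\operatorname{End}(W),\det)$ and $(\operatorname{End}(W),-\det)$. Left multiplication by a
smooth real automorphism of $W$ of determinant $-1$ identifies the two topologically. They are not
holomorphically isomorphic, since the forms have opposite signs on the line
$H^0(X,\operatorname{End}(W))^\sigma$. Taking products gives moduli spaces with $2^k$ components for every
$k$.

\subsection{Genus zero}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
If $A\in\cA_{min}^\sigma$, the induced flat connection trivializes $P/Z(K)$, and the involution is constant
in this trivialization. Conversely, if $P/Z(K)$ is pulled back from a point, the product connection and an
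invariant connection of constant curvature on $P/[K,K]$ give such an $A$.

In this situation $\cK=\Map(X,K)$ and $\sigma(f)(x)=\theta(f(\sigma_Xx))$, for an involution $\theta$ of
$K$. As $X$ is simply connected, $\cK$ is transitive on $\cA_{min}$, and the stabilizer of $A$ is the group
$K$ of constant maps. So $fA$ is invariant exactly when $k=f^{-1}\sigma(f)$ is constant, and then
$k\theta(k)=1$. This identifies $\cM$ with the set of classes in the finite set $H^1(\bbz/2\bbz,K)$ that
arise from some $f$.

If $r=1$, evaluation at a real point shows that the class of $k$ is trivial. Let $r=0$. Lifting $f$ to
$\widetilde K$ shows that $k$ lifts to a cocycle in $\widetilde K$. Conversely, given such a cocycle
$\widetilde k$, Lemma \ref{extend} gives a section of $X\times\widetilde K$ invariant under
$(x,y)\mapsto(\sigma_Xx,\,\theta(y)\widetilde k^{-1})$. Its image $f$ satisfies $f^{-1}\sigma(f)=k$.
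Finally $H^1(\bbz/2\bbz,\widetilde K)=H^1(\bbz/2\bbz,K_{sc})$, because $\fz$ is a real vector space.
\end{proof}

{\it Example: ${\rm SU}(n)$.} Take the compact real form of ${\rm SL}(n,\bbc)$, the trivial type, and
$g=r=0$. Then $\cM$ is the set of conjugacy classes of elements of ${\rm SU}(n)$ with square one, so it has
$\lfloor n/2\rfloor+1$ points.

\end{document}
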